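\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openProblem}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Solutions of the Yang-Baxter equation on algebraic varieties and their skew left braces}
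\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachiller showed how a skew left brace $B$ produces all the non-degenerate set-theoretic solutions of the Yang-Baxter equation whose permutation skew brace is $B$. We extend this theorem from sets to algebraic varieties over an algebraically closed field of any characteristic; sets are the varieties of dimension zero. The main point is that the permutation skew brace of a regular non-degenerate solution on an arbitrary variety is always a smooth group scheme of finite dimension. The corresponding statement is false for rational maps, for holomorphic maps and for non-reduced schemes. As applications, involutive solutions on varieties of finite type have solvable permutation groups, and the transvection group of every quandle variety is an algebraic group.
\end{abstract}

\section{Introduction}

Drinfeld \cite{Drinfeld} asked for the bijections $r$ of a set $X\times X$ that satisfy the Yang-Baxter equation
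$$(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).$$
Group theory entered the problem with the work of Etingof, Schedler and Soloviev \cite{ESS} on non-degenerate involutive solutions, and with that of Soloviev \cite{Soloviev} and of Lu, Yan and Zhu \cite{LYZ} on all non-degenerate ones. In the language of Rump \cite{Rump} and of Guarnieri and Vendramin \cite{GV}, the permutation group $\G(X,r)$ of such a solution is a skew left brace. Bachiller \cite[Theorems~3.19 and~3.20]{Bachiller}, building on \cite{Soloviev} and extending the involutive case \cite{BCJ}, reversed this passage. Starting from a skew left brace $B$, he obtained every solution with $\G(X,r)\cong B$ as a union of coset spaces of the group $(B,\star)\rtimes(B,\cdot)$, and he decided when two of them are isomorphic.

In many examples $X$ is an algebraic variety and $r$ is given by algebraic formulas; see \cite{Etingof,ABS}. Bachiller's theorem applies to the set of points of $X$, but it then yields an abstract group and abstract coset spaces, and it does not tell which of these data come from geometry. It is known that a skew left brace in the category of affine schemes gives a solution on its own underlying scheme \cite{AGV,MZL,LMT}. The obstacle to a classification is that the automorphism group of a variety may have infinite dimension, and so may the subgroup generated by an algebraic family of automorphisms. The closest result that we know is due to Takahashi \cite{Takahashi}, and concerns the solutions attached to quandles. He proved that the transvection group of an irreducible quandle variety is algebraic, provided that the characteristic is zero, the variety is normal, and there is an open orbit.

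Our purpose is to prove Bachiller's theorem for arbitrary varieties, in any characteristic. The varieties may be reducible, singular, or not quasi-projective, and no assumption is made on the orbits. We show that $\G(X,r)$ is always a skew left brace in the category of smooth schemes locally of finite type; in particular it has finite dimension (Theorem~\ref{thmPerm}). Given such a skew left brace $B$, we construct all the solutions on varieties with $\G(X,r)\cong B$, and all the isomorphisms between them (Theorem~\ref{thmMain}). When the orbits are open, for instance when the solution is indecomposable, the construction takes the form of a union of coset spaces (Theorem~\ref{thmCosets}). In dimension zero this is exactly Bachiller's statement.

The set-theoretic correspondence is an input to our proof. The new ingredient is Theorem~\ref{thmFamily}: an irreducible family of automorphisms through the identity generates an algebraic group as soon as products of two members can be refactorized in a non-degenerate way. For commuting families on affine varieties this is a theorem of Cantat, Regeta and Xie \cite[Theorem~B]{CRX}, extended to solvable groups on quasi-affine varieties in \cite{CKRS}. Our groups need not be solvable, and the argument is different.

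Section~\ref{sectInitial} contains the definitions and the set-theoretic facts that we use. Theorem~\ref{thmFamily} is proved in Section~\ref{sectFamilies}. Section~\ref{sectSolutions} contains the main results, together with examples showing that they fail for rational or holomorphic maps, for non-reduced schemes, and for schemes with infinitely many components of positive dimension. Sections~\ref{sectInv} and~\ref{sectRacks} treat involutive solutions and racks.

\section{Skew left braces and solutions: initial concepts}\label{sectInitial}

\subsection{The set-theoretic correspondence}

We keep the notation of \cite{Bachiller}. A \emph{skew left brace} is a set $B$ with two group laws $\star$ and $\cdot$ related by $a\cdot(b\star c)=(a\cdot b)\star a^\star\star(a\cdot c)$, where $a^\star$ is the $\star$-inverse of $a$. The two laws have the same identity $1$. The formula $\lambda_a(b)=a^\star\star(a\cdot b)$ defines an action of $(B,\cdot)$ by automorphisms of $(B,\star)$. We put
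$$G_B=(B,\star)\rtimes(B,\cdot),\qquad \Theta_{(a,b)}(c)=a\star\lambda_b(c)\star a^\star .$$
Then $\Theta$ is an action of $G_B$ by automorphisms of $(B,\star)$, and equivariance of a map to $B$ will always refer to it. Both $b\mapsto(1,b)$ and $b\mapsto(b,b)$ are homomorphisms from $(B,\cdot)$ to $G_B$, and
\begin{equation}\label{eqFactor}
(a,b)=(a,a)(1,a^{-1}\cdot b).
\end{equation}

\begin{lemma}\label{lemGen}
Let $B$ be a skew left brace, and let $T$ be a $\lambda$-invariant subset that generates $(B,\star)$.
\begin{enumerate}[(i)]
\item $T$ generates $(B,\cdot)$.
\item Let $\pi:B\to B'$ be a map of skew left braces that preserves $\cdot$ and satisfies $\pi(\lambda_a(t))=\lambda_{\pi(a)}(\pi(t))$ for $a\in B$, $t\in T$. Then $\pi$ preserves $\star$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $a\star t=a\cdot\lambda_a^{-1}(t)$. So $a$ and $a\star t$ lie in the same left coset of the multiplicative subgroup generated by $T$, which gives (i). The same formula gives $\pi(a\star t)=\pi(a)\star\pi(t)$. The elements $b$ such that $\pi(a\star b)=\pi(a)\star\pi(b)$ for all $a$ form a subgroup of $(B,\star)$, and (ii) follows.
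\end{proof}

A \emph{solution} will be a non-empty set $X$ with a bijection $r(x,y)=(f_x(y),g_y(x))$ of $X\times X$ that satisfies the Yang-Baxter equation, and for which all $f_x$ and $g_y$ are bijective. Define permutations $h_z$ of $X$ by $h_z^{-1}(x)=g_{f_x^{-1}(z)}(x)$; in \cite{Bachiller} they are denoted $\tilde g_z^{-1}$. The \emph{permutation group} $\G(X,r)$ is the subgroup of $\sym_X\times\sym_X$ generated by the pairs $\eta(x)=(f_x,h_x)$. The \emph{structure group} $G(X,r)$ has generators $i(x)$, $x\in X$, and relations $i(x)\cdot i(y)=i(f_x(y))\cdot i(g_y(x))$.

\begin{proposition}[{\cite{Soloviev,LYZ}; \cite[Theorems~3.7, 3.11 and Proposition~3.18]{Bachiller}}]\label{propSet}
\leavevmode
\begin{enumerate}[(i)]
\item Let $(X,r)$ be a solution. Then $G(X,r)$ is a skew left brace whose star group is generated by $i(X)$, with $\lambda_{i(x)}(i(y))=i(f_x(y))$. The assignment $i(x)\mapsto\eta(x)$ makes $\G(X,r)$ a quotient skew left brace of $G(X,r)$. There is an action $\sigma$ of $G_{\G(X,r)}$ on $X$ such that $b=(\sigma_{(1,b)},\sigma_{(b,b)})$ for all $b\in\G(X,r)$, and such that $\eta$ is equivariant.
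\item Let $B$ be a skew left brace, $\sigma$ an action of $G_B$ on a non-empty set $X$, and $\eta:X\to B$ an equivariant map. Suppose that $\eta(X)$ generates $(B,\star)$ and that $b\mapsto(\sigma_{(1,b)},\sigma_{(b,b)})$ is injective. Then
\begin{equation}\label{eqSol}
r(x,y)=(u,v),\qquad u=\sigma_{(1,\eta(x))}(y),\qquad v=\sigma^{-1}_{(\eta(u),\eta(u))}(x),
\end{equation}
is a solution, and $b\mapsto(\sigma_{(1,b)},\sigma_{(b,b)})$ is an isomorphism of skew left braces $B\to\G(X,r)$.
\end{enumerate}
\end{proposition}

Formula (\ref{eqSol}), applied to the data in (i), gives back $r$. By Lemma~\ref{lemGen}(ii), a morphism of solutions induces a morphism of skew left braces between the structure groups.

\subsection{Algebraic solutions and algebraic skew left braces}

Fix an algebraically closed field $k$. All schemes are separated and locally of finite type over $k$, and points are $k$-points unless otherwise stated. By a \emph{variety} we mean the disjoint union of a reduced scheme of finite type and a possibly infinite set of reduced isolated points. Thus varieties of dimension zero are just sets.

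For a variety $W$ and a scheme $S$, let $\aut_W(S)$ be the group of $S$-automorphisms of $S\times W$. This is a sheaf for the fppf topology. An element $\phi\in\aut_W(S)$ is a \emph{family}, and the automorphisms $\phi(s)$, $s\in S(k)$, are its \emph{members}. We use three elementary facts.
\begin{enumerate}[(F1)]
\item If $S$ is reduced, a family is determined by its members.
\item For any $S$, a family $\phi$ is determined by the morphisms $S\to W$, $s\mapsto\phi(s)(w)$, where $w$ runs over the smooth points of $W$. Indeed, if $U\subseteq W$ is an affine open set and $R$ is a $k$-algebra, evaluation $R\otimes_k\cO(U)\to\prod_wR$ at the smooth points of $U$ is injective.
\item If $S$ is irreducible and some member is the identity, then every member preserves every irreducible component of $W$.
\end{enumerate}

\begin{definition}
An \emph{algebraic solution} is a non-empty variety $X$ with a morphism $r(x,y)=(f_x(y),g_y(x))$ from $X\times X$ to itself, satisfying the Yang-Baxter equation, such that $r$ and the maps
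$$(x,y)\mapsto(x,f_x(y)),\qquad (x,y)\mapsto(g_y(x),y)$$
are automorphisms of the scheme $X\times X$. Isomorphisms of algebraic solutions are required to be isomorphisms of varieties.

An \emph{algebraic skew left brace} is a reduced scheme $B$ with two structures of group scheme, $\star$ and $\cdot$, that make $B(k)$ a skew left brace.
\end{definition}

Such a $B$ is smooth. Its identity component $B^0$ is irreducible and of finite type, but $B$ may have infinitely many components. In particular, abstract skew left braces are the algebraic ones of dimension zero. The group $G_B$ is a smooth group scheme, and $\Theta$ is an algebraic action.

\begin{example}\label{exFirst}
\begin{enumerate}[(a)]
\item If $\alpha$ is an automorphism of infinite order of a variety $X$, then $r(x,y)=(\alpha(y),x)$ is an algebraic solution with permutation group $\Z$. So infinitely many components have to be allowed in $B$.
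\item Let $\omega$ be a regular function on $T\times T$, where $T$ is a variety of finite type. On $X=T\times\A^1$ put
$$r\big((s,a),(t,b)\big)=\big((t,b+\omega(s,t)),\,(s,a-\omega(t,s))\big).$$
This is an involutive algebraic solution. Its permutation group is the additive group generated by the functions $\omega(s,-)$, $s\in T(k)$.
\end{enumerate}
\end{example}

\section{Families of automorphisms with the exchange property}\label{sectFamilies}

\begin{definition}
Let $W$ be a variety and $Y$ an irreducible variety. A family $\phi\in\aut_W(Y)$ has the \emph{exchange property} if there are morphisms $u,v:Y\times Y\to Y$ such that
$$\phi(y)\phi(z)=\phi(u(y,z))\,\phi(v(y,z))\qquad\text{for all }y,z\in Y(k),$$
and both maps $(y,z)\mapsto(u(y,z),v(y,z))$ and $(y,z)\mapsto(y,u(y,z))$ are dominant.
\end{definition}

We write $\phi_m(y_1,\dots,y_m)=\phi(y_1)\cdots\phi(y_m)$. Our aim is to bound, independently of $m$, the number of parameters on which $\phi_m$ really depends. As in the work of Ramanujam \cite{Ramanujam}, we differentiate the family to obtain vector fields on $W$. The exchange property will control their poles at infinity.

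Until Theorem~\ref{thmFamily}, $W$ is smooth and irreducible of dimension $d\geq1$, and $\phi$ has the exchange property. Put $F=k(W)$. For a field $L\supseteq k$, the function field $L(W)$ of $W_L$ is the field of fractions of $L\otimes_kF$. Call a valuation $\mu$ of $L(W)$, trivial on $L$, \emph{constant} if
$$\mu\Big(\sum_ic_i\theta_i\Big)=\min_i\mu(\theta_i)$$
whenever $\theta_i\in F$ and the $c_i\in L$ are linearly independent over $k$. A $k$-derivation $\partial$ of a field $K\supseteq k$ will always be extended to $K(W)$ by $\partial F=0$.

\begin{lemma}\label{lemConst}
Let $\mu$ be a valuation of $L(W)$, trivial on $L$.
\begin{enumerate}[(i)]
\item If $L$ and the residue field of $\mu|_F$ are linearly disjoint over $k$ inside the residue field of $\mu$, then $\mu$ is constant.
\item If $\mu$ is constant, $k\subseteq K\subseteq L$ and $\partial\in\Der_k(K)$, then $\mu(\partial\theta)\geq\mu(\theta)$ for all $\theta\in K(W)$.
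\end{enumerate}
\end{lemma}
\begin{proof}
For (i), divide $\sum c_i\theta_i$ by a $\theta_j$ of least value. The quotient has non-zero residue, by linear disjointness. For (ii), write an element of $K\otimes_kF$ as $\theta=\sum c_i\theta_i$ with the $c_i$ linearly independent. Then $\partial\theta=\sum\partial(c_i)\theta_i$ has value at least $\min_i\mu(\theta_i)=\mu(\theta)$. The inequality passes to fractions because $\partial\theta/\theta$ is additive in $\theta$.
\end{proof}

By Nagata's theorem and normalization, $W$ is open in a normal complete irreducible variety $\overline W$. Fix $m\geq1$, and put $l=m+d$ and $M=k(Y^l)$. Let $K_j\subseteq M$ be the field of functions of the first $j$ factors, and let $L\subseteq M$ be the field of functions of the last $d$ factors. Consider the generic products
$$\alpha=\phi(y_1)\cdots\phi(y_m)\in\aut(W_{K_m}),\qquad \beta=\phi(y_{m+1})\cdots\phi(y_l)\in\aut(W_L).$$
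They induce $M$-linear automorphisms $\alpha^*$ and $\beta^*$ of $M(W)=k(Y^l\times W)$, and $(\alpha\beta)^*=\beta^*\alpha^*$. Note that the pair $(L,\beta)$ does not depend on $m$. The next lemma is the only place where the exchange property is used.

\begin{lemma}\label{lemKey}
Let $D$ be a prime divisor of $\overline W$, and let $\nu$ be the order of vanishing along $Y^l\times D$. Then $\nu\circ\beta^*$ and $\nu\circ\beta^*\circ\alpha^*$ restrict to constant valuations of $K_m(W)$.
\end{lemma}
\begin{proof}
The residue field of $\nu$ is $M(D)=k(Y^l\times D)$. The residues of the elements of $\beta^*F\subseteq L(W)$ lie in $L(D)$, which is linearly disjoint from $K_m$ over $k$. So the first valuation is constant, by Lemma~\ref{lemConst}(i).

Let $E\subseteq M(D)$ be the residue field of the restriction of $\nu$ to $(\alpha\beta)^*F$. Algebraically independent residues have algebraically independent lifts, so $\trdeg_kE\leq d$. We must show that $E$ and $K_m$ are linearly disjoint over $k$. Since $k$ is algebraically closed, it is enough to show that they are algebraically independent. Put $n=\dim Y$, $K_0=k$, and
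$$t_j=\trdeg(EK_j/EK_{j-1})\leq n\qquad(1\leq j\leq l).$$

We claim that $t_{j+1}\leq t_j$ for $1\leq j<l$. Let $\tau:Y^l\to Y^l$ replace the pair $(y_j,y_{j+1})$ by $(u(y_j,y_{j+1}),v(y_j,y_{j+1}))$. It is dominant. Hence $\tau\times\id$ induces an embedding $\tau^*$ of $M(W)$ into itself, and a compatible embedding $\tau^*$ of the residue field $M(D)$ into itself. Since $\phi_l\circ\tau=\phi_l$, the first embedding is the identity on $(\alpha\beta)^*F$, and therefore the second is the identity on $E$. It is also the identity on $K_{j-1}$. So the field $K_j'=\tau^*K_j$ contains $K_{j-1}$ and satisfies
$$\trdeg(EK_j'/EK_{j-1})=t_j.$$
On the other hand, $K_{j+1}$ is an algebraic extension of $K_jK_j'$, because $(y,z)\mapsto(y,u(y,z))$ is dominant. Hence
$$t_{j+1}=\trdeg(EK_jK_j'/EK_j)\leq\trdeg(EK_j'/EK_{j-1})=t_j,$$
as claimed.

Thus the non-negative integers $n-t_1,\dots,n-t_l$ form a non-decreasing sequence. Their sum is
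$$\trdeg_kM-\trdeg(EM/E)=\trdeg_kE-\trdeg(EM/M)\leq d.$$
Only the last $d$ terms can therefore be non-zero, and $t_1=\dots=t_m=n$. This says that $E$ and $K_m$ are algebraically independent over $k$.
\end{proof}

\begin{proposition}\label{propBound}
There is a constant $C$ such that, for all $m$, all $N$ and all $w\in W(k)^N$, the image of $Y^m\to W^N$, $y\mapsto\phi_m(y)(w)$, has dimension at most $C$.
\end{proposition}
\begin{proof}
Choose generators $\theta_1,\dots,\theta_s$ of the field $F$ over $k$. Let $\Delta_i$ be the divisor of poles of $\beta^*\theta_i$ on $\overline W_L$, and put
$$C=\sum_{i=1}^s\dim_LH^0\big(\overline W_L,\cO(2\Delta_i)\big).$$
This number is finite and does not depend on $m$.

\emph{Step 1: the field of definition of $\alpha$.} Choose a transcendence basis $\xi=(\xi_1,\dots,\xi_d)$ of $F$ over $k$, and a basis of $F$ over $k(\xi)$. The latter is also a basis of $K_m(W)$ over $K_m(\xi)$. Write the coordinates of all the elements $(\alpha^*)^{\pm1}\theta_i$ in this basis as reduced fractions $p/q$ of polynomials in $\xi$, with $q$ monic for a fixed monomial order. Let $K\subseteq K_m$ be the field generated over $k$ by the coefficients of these polynomials. Then $\alpha^*$ restricts to an automorphism of $K(W)$.

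If $z$ is a scheme-theoretic point of $W_M$ with image $z_0$ in $W_K$, faithful flatness gives
\begin{equation}\label{eqLocal}
\cO_{W_K,z_0}=\cO_{W_M,z}\cap K(W).
\end{equation}
Since $\alpha$ is an automorphism of $W_M$, it follows that $\alpha^*$ permutes the local rings of $W_K$. Next, let $w\in W(k)$ and let $\theta\in F$ be regular at $\alpha(w)$. By (\ref{eqLocal}), $\alpha^*\theta$ belongs to $\cO_{W_K,w}$, so $\theta(\alpha(w))\in K$. Hence the dimensions in the statement are at most $\trdeg_kK$. As $K$ is finitely generated over the perfect field $k$, this number equals $\dim_K\Der_k(K)$.

\emph{Step 2: vector fields.} For $\partial\in\Der_k(K)$, put
$$\delta_\partial=\partial-\alpha^*\circ\partial\circ(\alpha^*)^{-1}.$$
This is a derivation of $K(W)$ that vanishes on $K$. It preserves every local ring of $W_K$, because $\partial$ does so and $\alpha^*$ permutes these rings. The $K$-linear map
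$$\Der_k(K)\longrightarrow K(W)^s,\qquad\partial\mapsto(\delta_\partial\theta_1,\dots,\delta_\partial\theta_s)$$
is injective. Indeed, if $\partial$ is in its kernel, then $\delta_\partial=0$, so $\partial$ commutes with $\alpha^*$ and kills all the $(\alpha^*)^{\pm1}\theta_i$. It then kills each fraction $p/q$ of Step~1, that is, $q\,\partial p=p\,\partial q$. So $q$ divides $\partial q$, and $\partial q=0$ because $q$ is monic. Hence also $\partial p=0$, and $\partial$ vanishes on the generators of $K$.

\emph{Step 3: poles.} Let $\nu$ be the order of vanishing along a prime divisor of $\overline W_M$, and put $\mu=\nu\circ\beta^*$. We show that
\begin{equation}\label{eqPoles}
\mu(\delta_\partial\theta_i)\geq2\min\{0,\mu(\theta_i)\}.
\end{equation}
Suppose first that the divisor meets $W_M$. Since $\beta$ is an automorphism of $W_M$, the valuation ring of $\mu$ is a local ring of $W_M$. By (\ref{eqLocal}) and Step~2, its intersection with $K(W)$ is preserved by $\delta_\partial$. This intersection contains $\theta_i$ or $\theta_i^{-1}$, and $\delta_\partial\theta_i=-\theta_i^2\delta_\partial(\theta_i^{-1})$ if $\theta_i\neq0$. So (\ref{eqPoles}) holds.

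Otherwise the divisor is $D_M$, for an irreducible component $D$ of $\overline W\setminus W$ of codimension one. By Lemmas~\ref{lemKey} and~\ref{lemConst}(ii), applied to $\mu$ and to $\mu\circ\alpha^*$, every $\theta\in K(W)$ satisfies
$$\mu(\partial\theta)\geq\mu(\theta),\qquad \mu\big(\alpha^*\partial(\alpha^*)^{-1}\theta\big)\geq(\mu\circ\alpha^*)\big((\alpha^*)^{-1}\theta\big)=\mu(\theta).$$
Hence $\mu(\delta_\partial\theta_i)\geq\mu(\theta_i)$, and (\ref{eqPoles}) holds again.

By (\ref{eqPoles}), $\beta^*(\delta_\partial\theta_i)$ is a section of $\cO(2\Delta_{i,M})$ on $\overline W_M$. By flat base change, the direct sum of these $s$ spaces of sections has dimension $C$ over $M$. Elements of $K(W)^s$ that are linearly independent over $K$ remain so over $M$, and $\beta^*$ is $M$-linear and injective. Step~2 now gives $\dim_K\Der_k(K)\leq C$.
\end{proof}

We turn this bound into a group structure by identifying the group with one of its orbits. This device is also used in \cite{Takahashi}; compare \cite{Ramanujam}.

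\begin{theorem}\label{thmFamily}
Let $W$ be any variety. Let $\phi\in\aut_W(Y)$ have the exchange property, and suppose that the identity is one of its members. Let $\Lambda$ be the group generated by the members of $\phi$. Then there are a smooth connected algebraic group $H$ and a monomorphism of group functors $H\to\aut_W$ that identifies $H(k)$ with $\Lambda$. Moreover:
\begin{enumerate}[(i)]
\item every family over a reduced scheme $S$ whose members lie in $\Lambda$ comes from a morphism $S\to H$;
\item there are an integer $m$ and a dense open set $U\subseteq Y^m$ such that the morphisms $U\to H$, $y\mapsto\gamma\phi_m(y)$, for $\gamma\in\Lambda$, are flat and jointly surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
By (F3), $\Lambda$ fixes the isolated points of $W$, so we may discard them. It also preserves each of the finitely many components of the smooth locus of $W$, and Proposition~\ref{propBound} applies to each of these.

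Let $w\in W(k)^N$ be a tuple of smooth points. The closures of the sets $\phi_m(Y^m(k))(w)$ are irreducible and increase with $m$, so they stabilize to a closed set $Z\subseteq W^N$. Each $\phi(y)$ maps $Z$ into itself, hence onto itself by dimension. So $Z$ is $\Lambda$-invariant. The orbit $\Lambda w$ contains a dense open subset of $Z$, and hence, by translation, it is the set of points of an open subvariety $O_w$ of $Z$. By Proposition~\ref{propBound}, the dimensions of the $O_w$ are bounded.

Choose $w$ with $\dim O_w$ maximal, and $m$ such that $Y^m\to O_w$ is dominant. If the tuple $w'$ extends $w$, the projection $O_{w'}\to O_w$ is surjective, so the dimensions agree and $Y^m\to O_{w'}$ is dominant too. The fields $k(O_{w'})$ thus form a directed family of subfields of $k(Y^m)$. Their union is finitely generated over $k$, so it is one of them. After enlarging $w$, all the projections $O_{w'}\to O_w$ are therefore birational. They are equivariant for transitive actions of $\Lambda$, so they are isomorphisms. Put $H=O_w$. By (F2), $\gamma\mapsto\gamma w$ is a bijection $\Lambda\to H(k)$.

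Let $U\subseteq Y^m$ be a dense open set on which $Y^m\to H$ is flat. Finitely many translates of its image cover $H$. We obtain a faithfully flat morphism $V\to H$, where $V$ is a disjoint union of copies of $U$ carrying the families $\gamma\phi_m$. Call the resulting family $\chi\in\aut_W(V)$. The two pull-backs of $\chi$ to $V\times_HV$ agree on $w$. Since $O_{w'}\to O_w$ is an isomorphism, they agree on every $w'$, so they are equal by (F2). Hence $\chi$ descends to a family $\overline\chi\in\aut_W(H)$ with $\overline\chi(t)(w)=t$ for all $t\in H(S)$ and all $S$. In particular, $\overline\chi:H\to\aut_W$ is a monomorphism, and (ii) holds.

For a family as in (i), evaluation at $w$ is a morphism $S\to W^N$ that factors through $H$, because $S$ is reduced. By (F1), the family is the pull-back of $\overline\chi$ along this morphism. This proves (i). Applying (i) to $\overline\chi(t)\overline\chi(t')$ and to $\overline\chi(t)^{-1}$ shows that $H$ is a subgroup functor. Being reduced, it is smooth.
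\end{proof}

\section{Non-degenerate solutions on varieties}\label{sectSolutions}

\subsection{The permutation skew brace of an algebraic solution}

Let $B$ be an algebraic skew left brace. The following are the geometric counterparts of the data in Proposition~\ref{propSet}(ii).

\begin{definition}
A \emph{$B$-variety} is a non-empty variety $X$ with an algebraic action $\sigma$ of $G_B$ and an equivariant morphism $\eta:X\to B$.

It is \emph{faithful} if the map $B(S)\to\aut_X(S)\times\aut_X(S)$, $b\mapsto(\sigma_{(1,b)},\sigma_{(b,b)})$, is injective for every scheme $S$.

It is \emph{generating} if $(B(k),\star)$ is generated by the elements $\eta(x)$, and $(B^0(k),\star)$ is generated by the elements $\eta(x)\star\eta(x')^\star$ with $x$ and $x'$ in a common irreducible component of $X$.
\end{definition}

Now let $(X,r)$ be an algebraic solution. Put $W=X\sqcup X$, and regard $\aut_X\times\aut_X$ as a subsheaf of $\aut_W$. Both $f$ and $h$ are families over $X$; for $h$, note that $(z,x)\mapsto(z,h_z^{-1}(x))$ is the composite of $(z,x)\mapsto(x,f_x^{-1}(z))$ and $r$. For a scheme $S$, let $P(S)$ be the subgroup of $\aut_W(S)$ generated by the families $\eta(x)=(f_x,h_x)$, $x\in X(S)$. Thus $P(k)=\G(X(k),r)$.

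Each $X(S)$ is a solution, and every $S'\to S$ gives a morphism of skew left braces
$$G(X(S),r)\longrightarrow G(X(S'),r)\longrightarrow\G(X(S'),r).$$
By Yoneda's lemma, $P(S)$ is the quotient of $G(X(S),r)$ by the intersection of the kernels of all these morphisms. Hence $P$ is a presheaf of skew left braces. For $b\in P(S)$, write $\sigma_{(1,b)}$ and $\sigma_{(b,b)}$ for its two components, and define $\sigma_{(a,b)}$ by (\ref{eqFactor}). Applying Proposition~\ref{propSet}(i) to all the $X(S')$, we see that $\sigma:G_{P(S)}\to\aut_X(S)$ is a homomorphism and that $\eta:X(S)\to P(S)$ is equivariant.

\begin{theorem}\label{thmPerm}
Let $(X,r)$ be an algebraic solution. The fppf sheaf associated to $P$ is represented by an algebraic skew left brace $B$ with $B(k)=\G(X(k),r)$. The maps $\sigma$ and $\eta$ make $X$ a faithful generating $B$-variety, and $r$ is given by (\ref{eqSol}).
\end{theorem}
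\begin{proof}
\emph{Step 1: the points of the identity component.} Let $X_1,\dots,X_c$ be the irreducible components of $X$ of positive dimension. Put $Y=\prod_i(X_i\times X_i)$, which is a point if $c=0$, and define $\phi\in P(Y)$ by
$$\phi(x_1,x_1',\dots,x_c,x_c')=\eta(x_1)\star\eta(x_1')^\star\star\dots\star\eta(x_c)\star\eta(x_c')^\star.$$
Let $\Lambda$ be the subgroup of $(P(k),\star)$ generated by the elements $\eta(x)\star\eta(x')^\star$ with $x,x'$ in a common irreducible component. These generators, and their $\star$-inverses, are members of $\phi$, and all members of $\phi$ lie in $\Lambda$. The group $G_{P(k)}$ permutes the components of $X$, so $\Lambda$ is $\Theta$-invariant. Hence $\Lambda$ is normal in $(P(k),\star)$, it is a subgroup of $(P(k),\cdot)$, and $b\cdot\Lambda=b\star\Lambda$ for all $b\in P(k)$.

Every element of $\Lambda$ is a member of one of the families $\phi(y_1)\star\dots\star\phi(y_m)\in P(Y^m)$, each of which has the identity as a member. By (F3) and (\ref{eqFactor}), $G_\Lambda$ preserves every irreducible component of $X$. It therefore acts on $Y$ coordinatewise, by an action that we also call $\sigma$, and $\phi:Y(k)\to\Lambda$ is equivariant. By Lemma~\ref{lemGen}(i), the members of $\phi$ generate $(\Lambda,\cdot)$.

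For $a\in\Lambda$ and $x\in X(k)$, we get $\lambda_a(\eta(x))=\eta(\sigma_{(1,a)}(x))\in\Lambda\star\eta(x)$. So $\lambda_a$ acts trivially on $(P(k),\star)/\Lambda$, and $a\cdot b=a\star\lambda_a(b)\in b\cdot\Lambda$ for all $b\in P(k)$. Thus $\Lambda$ is normal in $(P(k),\cdot)$.

\emph{Step 2: the exchange property.} The families $\sigma_{(1,\phi)}$ and $\sigma_{(\phi,\phi)}$ restrict to each $X_i$, so they define elements of $\aut_Y(Y)$. Define morphisms $u,v:Y\times Y\to Y$ by
$$u=\sigma_{(1,\phi(y))}(z),\qquad v=\sigma^{-1}_{(\phi(u),\phi(u))}(y).$$
Both $(y,z)\mapsto(y,u)$ and $(y,u)\mapsto(u,v)$ are automorphisms of $Y\times Y$. By equivariance,
$$\phi(u)=\lambda_{\phi(y)}(\phi(z)),\qquad\lambda_{\phi(u)}(\phi(v))=\phi(u)^\star\star\phi(y)\star\phi(u).$$
Hence $\phi(u)\cdot\phi(v)=\phi(y)\star\phi(u)=\phi(y)\cdot\phi(z)$. So Theorem~\ref{thmFamily} applies to $\phi$, and gives a connected algebraic group $H\subseteq\aut_W$ with $H(k)=\Lambda$.

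\emph{Step 3: the whole skew brace.} Choose representatives $b_j$ of the cosets of $\Lambda$ in $(P(k),\cdot)$. Let $B$ be the disjoint union of copies of $H$ indexed by them, mapped to $\aut_W$ by $t\mapsto b_j\cdot t$. This is a monomorphism, since on a connected base the index $j$ can be read at one point. Also $B(k)=P(k)$.

By Theorem~\ref{thmFamily}(i), a family over a reduced scheme factors through $B$ if its members lie in $P(k)$ and their class in $P(k)/\Lambda$ is locally constant. As $\Lambda$ is normal, this applies to the product on $B\times B$ and to the inverse on $B$. So $B$ is a subgroup functor of $\aut_W$. It also applies to $\eta\in P(X)$. Hence $\eta$ is a morphism $X\to B$, and $P(S)\subseteq B(S)$ for all $S$.

Conversely, by Theorem~\ref{thmFamily}(ii), $B$ has a flat covering by morphisms $U\to B$ given by families $b_j\cdot\gamma\cdot\phi_m$, and these belong to $P(U)$. Therefore $B$ is the sheaf associated to $P$. Sheafification commutes with finite products, so the operation $\star$ passes from $P$ to $B$, together with all the identities that it satisfies. Thus $B$ is an algebraic skew left brace, and $B^0=H$.

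By (\ref{eqFactor}), $\sigma$ is a morphism $G_B\times X\to X$. That it is an action, that $\eta$ is equivariant and that (\ref{eqSol}) holds can be checked on points, where they are part of Proposition~\ref{propSet}. Finally, $X$ is faithful because $B\to\aut_W$ is a monomorphism, and it is generating because $B^0(k)=\Lambda$.
\end{proof}

From now on, $\G(X,r)$ denotes this algebraic skew left brace.

\subsection{Constructing all the solutions associated to an algebraic skew left brace}

By Theorem~\ref{thmPerm}, the next result accounts for every algebraic solution as $B$ varies.

\begin{theorem}\label{thmMain}
Let $B$ be an algebraic skew left brace.
\begin{enumerate}[(i)]
\item If $(X,\sigma,\eta)$ is a faithful generating $B$-variety, then (\ref{eqSol}) defines an algebraic solution, and $\G(X,r)\cong B$ as algebraic skew left braces.
\item Every algebraic solution with $\G(X,r)\cong B$ is obtained in this way.
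\item Let $(X,\sigma,\eta)$ and $(X',\sigma',\eta')$ be as in (i). An isomorphism of varieties $\Phi:X\to X'$ is an isomorphism of the corresponding solutions if and only if there is an automorphism $\psi$ of the algebraic skew left brace $B$ such that
$$\eta'\circ\Phi=\psi\circ\eta,\qquad\Phi\circ\sigma_{(a,b)}=\sigma'_{(\psi(a),\psi(b))}\circ\Phi\quad\text{for all }a,b\in B(k).$$
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Proposition~\ref{propSet}(ii), $r$ is a solution on $X(k)$. As $X$ is reduced, the Yang-Baxter equation holds as an identity of morphisms. We check that the three required inverses are morphisms. Write $r(x,y)=(u,v)$. The formulas
$$y=\sigma^{-1}_{(1,\eta(x))}(u),\qquad x=\sigma_{(\eta(u),\eta(u))}(v)$$
invert $(x,y)\mapsto(x,u)$ and $(x,y)\mapsto(u,v)$. For the third map, put $a=\eta(x)$ and $b=\eta(y)$. By equivariance, $\eta(u)=\lambda_a(b)$ and
$$\eta(v)=\lambda^{-1}_{\lambda_a(b)}\big(\lambda_a(b)^\star\star a\star\lambda_a(b)\big)=:\gamma_b(a).$$
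The inverse of $\gamma_b$ is $\gamma_{b^{-1}}$, by \cite[Lemma~2.4]{Bachiller}. So $a=\gamma_{b^{-1}}(\eta(v))$, then $\eta(u)$, and finally $x$, are regular functions of $(v,y)$.

By faithfulness, $B$ is a subsheaf of groups of $\aut_X\times\aut_X$. It contains the families $(f_x,h_x)$, hence $P$, and hence $\G(X,r)$. We obtain a monomorphism $j:\G(X,r)\to B$ of multiplicative group schemes. On points it is an isomorphism of skew left braces, by Proposition~\ref{propSet}(ii). Since $X$ is generating for both $\G(X,r)$ and $B$, the map $\G(X,r)^0\to B^0$ is surjective. A monomorphism of algebraic groups is a closed immersion, and $B^0$ is reduced, so this map is an isomorphism. By translation, $j$ is an isomorphism.

(ii) This follows from Theorem~\ref{thmPerm}.

(iii) If $\psi$ exists, then $\Phi$ is an isomorphism of solutions by (\ref{eqSol}). Conversely, conjugation by an isomorphism of solutions $\Phi$ identifies the presheaves of skew left braces attached to $X$ and $X'$, compatibly with the actions and with the maps $\eta$, $\eta'$. It therefore gives an isomorphism $\G(X,r)\to\G(X',r')$. Under the identifications in (i), this is the required $\psi$.
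\end{proof}

A variety is not in general the disjoint union of its orbits, so a description by cosets requires the orbits to be open. Put $G=G_B$. For $a\in B(k)$, let $\St(a)$ be its scheme-theoretic stabilizer under $\Theta$. For a closed subgroup scheme $K$ of $G$, the quotient $G/K$ is a smooth scheme whose components are the $G^0$-orbits \cite[Expos\'e~VI$_{\mathrm A}$, 3.2]{SGA3}. Let $\core_G(K)$ be the kernel of the action of $G$ on it.

Consider a non-empty family of pairs $(a_j,K_j)$, $j\in J$, where $a_j\in B(k)$ and $K_j$ is a closed subgroup scheme of $\St(a_j)$. Let $T$ be the union of the $G(k)$-orbits of the $a_j$. We impose three conditions.
\begin{enumerate}[(a)]
\item The scheme $X=\bigsqcup_jG/K_j$ has only finitely many components of positive dimension.
\item $T$ generates $(B(k),\star)$, and the elements $\Theta_t(a)\star a^\star$, with $t\in G^0(k)$ and $a\in T$, generate $(B^0(k),\star)$.
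\item The subgroup scheme $\{b\in B:(1,b),(b,b)\in\bigcap_j\core_G(K_j)\}$ is trivial.
\end{enumerate}
A solution is \emph{indecomposable} if the maps $f_x$ and $g_x$ generate a transitive group of permutations of $X(k)$. By (\ref{eqFactor}) and (\ref{eqSol}), this means that $G(k)$ is transitive.

\begin{theorem}\label{thmCosets}
Under conditions (a)--(c), the formula
$$r(sK_i,\,tK_j)=\big((1,\Theta_s(a_i))\,tK_j,\ (c,c)^{-1}sK_i\big),\qquad c=\lambda_{\Theta_s(a_i)}(\Theta_t(a_j)),$$
defines an algebraic solution on $X$ with $\G(X,r)\cong B$. Up to isomorphism, these are exactly the algebraic solutions with $\G(X,r)\cong B$ in which the $G^0$-orbits are open. This class includes all such solutions that are indecomposable or of dimension zero.

Two families $(a_j,K_j)_{j\in J}$ and $(a'_j,K'_j)_{j\in J'}$ give isomorphic solutions if and only if there are an automorphism $\psi$ of $B$, a bijection $\pi:J\to J'$ and elements $t_j\in G(k)$ such that
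$$\psi(a_j)=\Theta_{t_j}(a'_{\pi(j)}),\qquad(\psi\times\psi)(K_j)=t_jK'_{\pi(j)}t_j^{-1}\qquad(j\in J).$$
\end{theorem}
\begin{proof}
Let $G$ act on $X$ by translation, and put $\eta(tK_j)=\Theta_t(a_j)$. Conditions (a), (b) and (c) say, respectively, that $X$ is a variety, that it is generating and that it is faithful. So the first assertion follows from Theorem~\ref{thmMain}(i).

Conversely, suppose that the $G^0$-orbits in a faithful generating $B$-variety are open. Then the $G$-orbits are open and closed. Choose a point $x_j$ in each of them, let $K_j$ be its scheme-theoretic stabilizer, and put $a_j=\eta(x_j)$. By equivariance, $K_j\subseteq\St(a_j)$. The map from $G$ onto the orbit of $x_j$ is flat, by generic flatness and translation, so it identifies this orbit with $G/K_j$.

In dimension zero all orbits are open. Suppose that $X$ is indecomposable and of positive dimension. Then it has no isolated points, so it is of finite type. Since $X$ is generating, $B(k)/B^0(k)$ is finitely generated, and hence $G(k)$ is generated by $G^0(k)$ and finitely many elements. Choose a finitely generated subfield $k_0\subseteq k$ over which $X$, the corresponding automorphisms of $X$, and one point of $X$ are defined. By transitivity, every $G^0$-orbit contains a $k_0$-point.

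The $G^0$-orbits are permuted transitively, so if one is not open, then none is. In that case Rosenlicht's theorem \cite[Theorem~2]{Rosenlicht} gives a non-constant $G^0$-invariant rational function $\theta$ on a component of $X$. Enlarging $k_0$, we may assume that $\theta$ is defined over $k_0$. The domain of $\theta$ is a union of $G^0$-orbits, on each of which $\theta$ is constant, so all the values of $\theta$ lie in $k_0$. But $\theta$ omits only finitely many values in $k$, while $k\setminus k_0$ is infinite because $k_0$ is not algebraically closed. This contradiction shows that the orbits are open.

For the last assertion, take $\Phi$ and $\psi$ as in Theorem~\ref{thmMain}(iii). Then $\Phi$ matches the orbits by a bijection $\pi$, and we can write $\Phi(K_j)=t_jK'_{\pi(j)}$. Comparing the images in $B$ and the stabilizers of these two points gives the two equalities. Conversely, if they hold, then $sK_j\mapsto(\psi\times\psi)(s)\,t_jK'_{\pi(j)}$ is an isomorphism of varieties that satisfies the conditions of Theorem~\ref{thmMain}(iii).
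\end{proof}

When $\dim B=0$, condition (a) and the second half of (b) are empty, and Theorem~\ref{thmCosets} is \cite[Theorems~3.19 and~3.20]{Bachiller}.

\begin{corollary}
Every algebraic skew left brace $B$ of finite type is isomorphic to $\G(X,r)$ for a solution on a smooth variety $X$ of finite type with $\dim X=\dim B$.
\end{corollary}
\begin{proof}
Take $X=B\sqcup B$. On the first copy use the action $\Theta$ and $\eta=\id$; this makes $X$ generating. On the second use $\sigma_{(a,b)}(c)=a\star\lambda_b(c)$ and $\eta=1$; this makes $X$ faithful, because $\sigma_{(b,b)}(1)=b$.
\end{proof}

\begin{corollary}
If $(X,r)$ is indecomposable and $X$ is connected and complete, then $X$ is an abelian variety and $r$ is a group automorphism of $X\times X$ followed by a translation.
\end{corollary}
\begin{proof}
The variety $Y$ in the proof of Theorem~\ref{thmPerm} is complete, and some $Y^m$ dominates $B^0$. So $B^0$ is complete and $G^0$ is an abelian variety. By Theorem~\ref{thmCosets}, $X$ is a single $G^0$-orbit, hence an abelian variety once an origin is chosen. Every morphism of abelian varieties is a homomorphism followed by a translation.
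\end{proof}

\subsection{Limits of the construction}

It is natural to ask for the same theorem for rational Yang-Baxter maps, or for more general spaces. Already the finiteness of the dimension fails.

\begin{example}
The formula of Example~\ref{exFirst}(b) gives an involutive non-degenerate solution in other categories as well. A product of $m$ maps $f_x$ acts by adding the function $\omega(s_1,-)+\dots+\omega(s_m,-)$ to the last coordinate. Consider the following choices.
\begin{enumerate}[(a)]
\item $T=\A^1$ and $\omega(s,t)=1/(s-t)$. This is a birational solution on $\A^2$, quadrirational in the sense of \cite{ABS}.
\item $T=\mathbb{C}$ and $\omega(s,t)=e^{st}$. This is a holomorphic solution on $\mathbb{C}^2$.
\item $T=\Z\times\A^1$ and $\omega((i,s),(j,t))=st^{|i|}$. This is a regular solution on a countable disjoint union of affine planes.
\end{enumerate}
In (a) and (b), for distinct $s_1,\dots,s_m$, the sum determines the set $\{s_1,\dots,s_m\}$. In (c), the sums include all polynomials in $t$. In each case there are products depending effectively on $m$ parameters for every $m$. So the maps $f_x$ cannot come from a morphism to a group of finite dimension.
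\end{example}

\begin{example}
Let $k$ have characteristic zero, $X=\operatorname{Spec}k[\varepsilon]/(\varepsilon^2)$, and $r(x,y)=(y+xy,\,x-xy)$. On points with values in a $k$-algebra $R$, this is the restriction of the solution attached to the nilradical of $R$, viewed as a brace with $a\star b=a+b$ and product $a+b+ab$. So it satisfies the definition of an algebraic solution, except that $X$ is not reduced. The map $f_x$ is multiplication by $1+x$. The sheaf associated to $P$ has a single $k$-point and a non-zero tangent vector. It is not representable, because group schemes are reduced in characteristic zero.
\end{example}

\begin{openProblem}
In positive characteristic, is the sheaf associated to $P$ representable, by a possibly non-reduced scheme, for every non-degenerate solution on a scheme of finite type?
\end{openProblem}

\section{Involutive solutions and left braces}\label{sectInv}

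If $r^2=\id$, then $h_x=f_x$ and the star group of $\G(X,r)$ is abelian \cite[Section~4.1]{Bachiller}. For finite $X$, Etingof, Schedler and Soloviev proved that the structure group is solvable \cite[Theorem~2.15]{ESS}. In particular, the multiplicative group of a finite skew left brace with abelian star group is solvable. Theorem~\ref{thmPerm} allows us to pass from finite sets to varieties. For a related statement on connected Lie skew braces, see \cite{DL}.

\begin{theorem}
The permutation group of an involutive algebraic solution on a variety of finite type is solvable.
\end{theorem}
\begin{proof}
Put $B=\G(X,r)$. The finite set of connected components of $X$ inherits an involutive solution. The class of $\eta(x)$ modulo $B^0(k)$ depends only on the component of $x$. So the multiplicative group $B(k)/B^0(k)$ is a quotient of the structure group of this finite solution, and it is solvable.

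Suppose that $(B^0,\cdot)$ is not solvable. A connected algebraic group is affine modulo its centre \cite{Rosenlicht}, so there is a surjective homomorphism from $(B^0,\cdot)$ onto a non-trivial semisimple group $Q$. We may view $Q$ as a Chevalley group over $\Z$. The scheme $B^0$, its two group laws, their identities and the surjection are defined over a finitely generated subring of $k$. Reducing modulo a maximal ideal, we obtain a scheme $B'$ of finite type over a finite field $\F_q$ with the same structure, and a surjection $B'(\overline{\F}_q)\to Q(\overline{\F}_q)$.

Each $B'(\F_{q^n})$ is a finite skew left brace with abelian star group, so its multiplicative group is solvable. Hence all finite subgroups of $Q(\overline{\F}_q)$ are solvable. This is false, because $Q(\overline{\F}_q)$ contains $\mathrm{SL}_2(\F_{q^2})$ or $\mathrm{PSL}_2(\F_{q^2})$.
\end{proof}

\section{An application to racks and quandles}\label{sectRacks}

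An \emph{algebraic rack} is a non-empty variety $X$ with a family $s\in\aut_X(X)$ such that $s_xs_y=s_{s_x(y)}s_x$ for all points $x,y$. It is a \emph{quandle} if moreover $s_x(x)=x$. Its inner group is generated by the $s_x$, and its transvection group by the products $s_xs_{x'}^{-1}$. The next result removes the assumptions on the characteristic, on normality and on the existence of an open orbit from Takahashi's theorem \cite{Takahashi} that the transvection group is algebraic.

\begin{theorem}
Let $X$ be an algebraic rack. Its inner group is the group of points of a smooth group scheme $\Gamma$ that acts algebraically and faithfully on $X$, and $x\mapsto s_x$ is a morphism $X\to\Gamma$, equivariant for conjugation. If $X$ is irreducible, the transvection group is the group of points of the connected algebraic group $\Gamma^0$.

If the inner group is transitive, then $X\cong\Gamma/K$ with $s_{tK}(t'K)=tat^{-1}t'K$, for some $a\in\Gamma(k)$ and some closed subgroup scheme $K$ of the centralizer of $a$.
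\end{theorem}
\begin{proof}
The map $r(x,y)=(y,s_y^{-1}(x))$ is an algebraic solution with $f_x=\id$ and $h_x=s_x$. Let $\Gamma=\G(X,r)$, whose group of points is the inner group. The elements $(1,b)$ of $G_\Gamma$ act trivially on $X$, so $\lambda_b$ fixes every $\eta(x)$. Hence $\lambda$ is trivial, the two operations of $\Gamma$ coincide, and $\Theta_{(a,b)}$ is conjugation by $a$. The first paragraph of the statement now follows from Theorem~\ref{thmPerm}.

In the transitive case, Theorem~\ref{thmCosets} gives $X\cong G_\Gamma/K'$ with $G_\Gamma=\Gamma\times\Gamma$. The second factor acts trivially, so $K'=K\times\Gamma$. The condition $K'\subseteq\St(a)$ says that $K$ centralizes $a$, and the formula for $s$ follows from the one for $r$.
\end{proof}

\end{document}
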